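\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof.}\ }{\hfill$\blacktriangleleft$\par\smallskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cells}{\mathcal{C}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\EFD}{\textup{EF-\textsc{Fair Division}}}
\newcommand{\XC}{\textup{\textsc{Exact Cover}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\hspace{0.25cm}}

\title{\bf The Complexity of Envy-Free Division with Three Item Types}
\author{Claude}
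\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free allocations of indivisible items that come in only a few types, among arbitrarily many agents with additive valuations. For two item types, the existence of such an allocation can be decided in polynomial time. For three types a subexponential algorithm is known, and it has been open whether a polynomial one exists.
We prove that the problem is strongly \NP-complete for three types of goods, for three types of chores, and for every mixture of the two. This holds even if all agents rank the types in the same way and all absolute values are within a factor $1+\varepsilon$ of each other. It also holds if fewer than $m^{1-\varepsilon}$ of the $m$ items may be discarded.
On the positive side, we solve three-type instances with $n$ agents and $k$ distinct valuations in time $(nm)^{O(\sqrt{k})}$. Under the Exponential Time Hypothesis, the square root is optimal.
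\end{abstract}

\section{Introduction}

An allocation is \emph{envy-free} (EF) if no agent would rather have the bundle of somebody else. When the items are indivisible such an allocation may not exist, so the first computational task in fair division is to find out whether it does. For additive valuations this task is \NP-complete, already for two agents~\citep{LMMS04} and already for binary values~\citep{AGMW15}.

The reductions behind these results need many \emph{different} items, while in many applications the items are nearly all alike. Think of a food bank that hands out thousands of parcels of three kinds, or of a hospital that divides day, evening and night shifts among its nurses. The agents are numerous and their tastes differ, but the number of \emph{item types} is a small constant. A bundle is then a short integer vector, and there are only polynomially many bundles. If every agent judges only her own bundle, as in proportionality, a routine dynamic program finds a fair allocation whenever there is one. Envy-freeness links every pair of agents, and this leads to the following question.

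\begin{quote}
\emph{Can the existence of an envy-free allocation be decided in polynomial time when the number of item types is constant?}
\end{quote}

Several results point towards a positive answer. \citet{ALRS23} gave a polynomial-time algorithm for two types of chores. \citet{GMV23} proved that an envy-free allocation of goods exists as soon as every type has sufficiently many copies, subject to a divisibility condition. If the number of agents is small too, integer programming applies~\citep{BKKN19}, and \citet{DEKS24} obtained a fixed-parameter algorithm for these two parameters even in the presence of externalities. Most recently, \citet{DPS26} used the geometry of convex polyhedra to solve the three-type case in subexponential time.

To the best of our knowledge, all hardness results for a constant number of types rely on some addition to the model. \citet{DEKS24} showed that envy-freeness up to any item (EFX) is \NP-complete for three types \emph{with externalities}. There, an agent's value for an item depends on who receives it, so the valuations can spell out a graph. \citet{LFC26} showed that it is \NP-complete to remove envy by adding goods of two types to a \emph{given initial allocation} of arbitrary goods. In the standard model an agent is described by just three numbers, and she applies them to all bundles alike.

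\subsection{Our Contribution}

We answer the question in the negative, unless $\mathsf{P}=\NP$. Deciding whether an envy-free allocation exists is strongly \NP-complete for \emph{three} item types (Theorem~\ref{thm:hard}). Together with the algorithm for two types, this determines the complexity of the problem for every number of types. The hardness holds for goods and for chores, and for agents who almost agree on all values. It also survives the disposal of many items. Splitting each type equally among the $n$ agents is envy-free and wastes at most $3(n-1)$ items. We show that it is \NP-hard to waste fewer than $n^{1-\varepsilon}$, even when no waste is necessary.

As in the three-type reduction of \citet{DEKS24}, we store the whole combinatorial instance in the agents, keep the items anonymous, and choose the three supplies so that a counting argument leaves no slack. Two further ingredients take over the work that externalities do there.
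First, we place the agents in the plane, so that bundles become affine functions and an envy-free allocation becomes a convex piecewise linear function. Prescribing where this function is flat encodes an arbitrary instance of \XC.
Second, we enforce all these prescriptions at once through the \emph{number of copies} of each agent. The supplies, written in a large base, then certify that a certain sum of non-negative envy slacks is zero.

Next, we ask how many distinct valuations hardness requires. We give an algorithm for three types that runs in time $(nm)^{O(\sqrt{k})}$, where $m$ is the number of items and $k$ is the number of distinct valuations (Theorem~\ref{thm:alg}). Its exponent does not depend on the number of agents. Our reduction rules out time $2^{o(\sqrt{k})}\cdot(nm)^{O(1)}$ under the Exponential Time Hypothesis (Corollary~\ref{cor:eth}).

Some of our tools are borrowed. The link between the absence of envy and convexity is classical in mechanism design~\citep{Rochet87}. The fact that identical agents can be forced to hold identical bundles is what lies behind the divisibility condition of \citet{GMV23}. The use of planar separators for three item types is due to \citet{DPS26}, and our algorithm combines it with a parity argument of \citet{ES06}.

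\section{Preliminaries}

We write $[r]=\{1,\ldots,r\}$, and $\one$ denotes the all-ones vector. There are $n$ agents and $m$ items of $\tau$ types. The \emph{supply} $s\in\Z_{\ge0}^\tau$ lists the number of items of each type, and a \emph{bundle} is an integer vector $b$ with $0\le b\le s$. Agent $i$ has a \emph{valuation} $V_i\in\Z^\tau$ and values the bundle $b$ at $V_i\cdot b$. Throughout, each type is either a \emph{good}, with positive value for all agents, or a \emph{chore}, with negative value for all agents. The \emph{sign matrix} $J$ is the diagonal matrix with entry $1$ for each good and $-1$ for each chore.

An \emph{allocation} is a tuple $\pi=(\pi_1,\ldots,\pi_n)$ of bundles with $\sum_i\pi_i=s$. In a \emph{partial} allocation we only require $\sum_i\pi_i\le s$.

\begin{definition}[EF]
A (partial) allocation $\pi$ is \emph{envy-free} if $V_i\cdot\pi_i\ge V_i\cdot\pi_j$ for all agents $i$ and $j$. The problem \EFD{} asks whether a given instance has an envy-free allocation.
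\end{definition}

Agents and items are listed one by one in the input, so its size is at least $n+m$. In particular, our hardness result does not come from a succinct encoding of multiplicities.

\paragraph{Two item types.}
The next result is due to \citet{ALRS23}, who treat chores. We include a short proof that covers all sign matrices.

\begin{proposition}\label{prop:two}
\EFD{} with two item types can be solved in polynomial time.
\end{proposition}
\begin{proof}
Replace every bundle $b$ by $Jb$ and every valuation $V_i$ by $JV_i$. After scaling and sorting, $V_i=(\theta_i,1)$ with $\theta_1\le\dots\le\theta_n$. If $\theta_i<\theta_j$ and neither of $i,j$ envies the other, adding the two inequalities gives $\pi_{i,1}\le\pi_{j,1}$. Agents with equal valuations can be permuted, so we may restrict attention to allocations with $\pi_{1,1}\le\dots\le\pi_{n,1}$.

For such an allocation, the function $\theta\mapsto(\theta,1)\cdot(\pi_{i+1}-\pi_i)$ is non-decreasing. If there is no envy between $i$ and $i+1$, it is non-positive at $\theta_1,\ldots,\theta_i$ and non-negative at $\theta_{i+1},\ldots,\theta_n$. Hence the allocation is envy-free if and only if there is no envy between consecutive agents. A dynamic program over the triples $(i,\pi_i,\pi_1+\dots+\pi_i)$ finds such an allocation if one exists.
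\end{proof}

\paragraph{Roofs.}
A function $f(x,y)=\alpha x+\beta y+\gamma$ is \emph{integral affine} if $\alpha,\beta,\gamma\in\Z$. A \emph{cell} is a finite subset of $\Z^2$ that is not contained in a line. Thus two affine functions that agree on a cell are equal.

\begin{definition}[Roof]
Let $\cells$ be a family of cells with two distinguished members $C^-$ and $C^+$. A \emph{roof} over $\cells$ consists of an integral affine function $f_C$ for each $C\in\cells$ such that
\begin{enumerate}
\item[(R1)] $f_C(p)\ge f_{C'}(p)$ for all $C,C'\in\cells$ and all $p\in C$; and
\item[(R2)] $f_{C^+}(x,y)-f_{C^-}(x,y)=x$ for all $(x,y)$.
\end{enumerate}
\end{definition}

Condition (R1) says that the convex function $\max_C f_C$ coincides with $f_C$ on $C$. In particular, if two cells share a point, their functions agree at it. Condition (R2) fixes the scale.

\paragraph{Exact Cover and ETH.}
In \XC{} we are given non-empty sets $S_1,\ldots,S_K\subseteq[R]$ and ask whether some of them partition $[R]$. The problem is \NP-complete~\citep{Karp72}. By the sparsification lemma~\citep{IPZ01}, the Exponential Time Hypothesis (ETH) implies that \textsc{3-Sat} has no algorithm whose running time is subexponential in the number of variables plus clauses. The standard reduction to \XC{} creates a constant number of elements and sets per variable and clause. Hence, under ETH, \XC{} cannot be solved in time $2^{o(K+R)}$.

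\section{Three Item Types}

We begin with the geometric half of the reduction. Each set is represented by a polygonal curve that runs upwards and bends at the heights of its elements. A roof has a crease of constant integer weight along each curve. If the roof is flat to the left and to the right of all the curves, the weighted bends must cancel at every height.

\begin{proposition}\label{prop:roof}
Given an instance of \XC, let $H=(K+2)^2(R+1)^2$. In polynomial time, one can construct a family $\cells$ of cells in $[-H,H]\times[0,H]$, with two distinguished members and with $\sum_{C\in\cells}|C|=O(KR)$, such that the following holds.
\begin{enumerate}
\item If there is an exact cover, then there is a roof over $\cells$ whose coefficients all have absolute value at most $H$.
\item If there is a roof over $\cells$, then there is an exact cover.
\end{enumerate}
\end{proposition}

\begin{proof}
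We use one curve for each set and an additional curve, with index $0$, for the universe.

\step{Construction.}
For $r\in[R]$ let $a_0(r)=-1$. For $j\in[K]$ let $a_j(r)=1$ if $r\in S_j$ and $a_j(r)=0$ otherwise. Let $W=(R+1)^2$. For $0\le j\le K$ and $0\le r\le R+1$ define
\[
\xi_j(r)=jW+\sum_{e=1}^{r-1}(r-e)\,a_j(e)
\qquad\text{and}\qquad
p_{j,r}=(\xi_j(r),r).
\]
The sum lies in $(-W,0]$ if $j=0$ and in $[0,W)$ otherwise. Therefore
\begin{equation}\label{eq:order}
-W<\xi_0(r)<\xi_1(r)<\dots<\xi_K(r)<(K+1)W .
\end{equation}
Moreover $\xi_j(r+1)-\xi_j(r)=\sum_{e=1}^{r}a_j(e)$, so the second difference of $\xi_j$ at $r\in[R]$ equals $a_j(r)$.

The family $\cells$ consists of the \emph{inner} cells
\[
C_{j,r}=\{p_{j-1,r},\,p_{j-1,r+1},\,p_{j,r},\,p_{j,r+1}\}\qquad(j\in[K],\ 0\le r\le R)
\]
and the two \emph{outer} cells $C_{\mathrm{left}}=\{p_{0,0},\ldots,p_{0,R+1}\}$ and $C_{\mathrm{right}}=\{p_{K,0},\ldots,p_{K,R+1}\}$. None of these sets lies on a line. For the inner cells this follows from~\eqref{eq:order}, and for the outer cells it holds because neither $a_0$ nor $a_K$ is identically zero. We also write $C_{0,r}=C_{\mathrm{left}}$ and $C_{K+1,r}=C_{\mathrm{right}}$ for all $0\le r\le R$, and we denote the function of $C_{j,r}$ by $f_{j,r}$. The distinguished cells are $C^-=C_{0,0}$ and $C^+=C_{1,0}$.

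For $0\le j\le K$ and $0\le r\le R$ let
\[
\ell_{j,r}(x,y)=x-\xi_j(r)-\bigl(\xi_j(r+1)-\xi_j(r)\bigr)(y-r).
\]
This is the unique affine function with $x$-coefficient $1$ that vanishes at $p_{j,r}$ and $p_{j,r+1}$. Its coefficients are integers of absolute value at most $(K+2)W$. We have $\ell_{0,0}(x,y)=x$, and
\begin{align}
\ell_{j,r}(x,t)&=x-\xi_j(t) &&\text{for } t\in\{r,r+1\},\label{eq:row}\\
\ell_{j,r}(x,y)-\ell_{j,r-1}(x,y)&=-a_j(r)\,(y-r) &&\text{for } r\in[R].\label{eq:bend}
\end{align}

\step{Left to Right Implication.}
Fix an exact cover. Let $z_0=1$, and for $j\in[K]$ let $z_j\in\{0,1\}$ indicate whether $S_j$ is used. Define
\[
f_{j,r}=\sum_{i=0}^{j-1}z_i\,\ell_{i,r}\qquad(0\le j\le K+1,\ 0\le r\le R).
\]
All coefficients are at most $H$ in absolute value, and (R2) holds. By~\eqref{eq:bend}, for $r\in[R]$,
\begin{equation}\label{eq:crease}
f_{j,r}(x,y)-f_{j,r-1}(x,y)=\omega_{j,r}\,(y-r),
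\qquad\text{where}\quad \omega_{j,r}=-\sum_{i=0}^{j-1}z_i\,a_i(r).
\end{equation}
Since $r$ is covered exactly once, $\omega_{j,r}\in\{0,1\}$ and $\omega_{0,r}=\omega_{K+1,r}=0$. Hence $f_{0,r}$ and $f_{K+1,r}$ do not depend on $r$, and each outer cell receives a single function.

To verify (R1), let $C$ be a cell and let $p=p_{i,t}\in C$. We can write $C=C_{j_0,r_0}$ with $j_0\in\{i,i+1\}$ and $r_0\in\{t-1,t\}$. Take any $j$ and $r$. Evaluated at $p$, the difference in~\eqref{eq:crease} is non-negative for $r\le t$ and non-positive for $r\ge t$. Thus $f_{j,r}(p)\le f_{j,r_0}(p)$. Next, \eqref{eq:row} gives
\[
f_{j+1,r_0}(p)-f_{j,r_0}(p)=z_j\bigl(\xi_i(t)-\xi_j(t)\bigr)\qquad(0\le j\le K).
\]
By~\eqref{eq:order}, this is non-negative for $j\le i$ and non-positive for $j\ge i$. Thus $f_{j,r_0}(p)\le f_{j_0,r_0}(p)$ for all $j$, and (R1) follows.

\step{Right to Left Implication.}
Fix a roof. For $0\le j\le K$, the cells $C_{j,r}$ and $C_{j+1,r}$ share the points $p_{j,r}$ and $p_{j,r+1}$. Their functions agree at both points, so
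\[
f_{j+1,r}-f_{j,r}=z_{j,r}\,\ell_{j,r},
\]
where $z_{j,r}$ is the difference of the two $x$-coefficients and hence an integer. For $j\ge1$, evaluate this identity at $p_{j-1,r}\in C_{j,r}$. The left side is non-positive by (R1), and $\ell_{j,r}(p_{j-1,r})<0$ by~\eqref{eq:order}. Therefore $z_{j,r}\ge0$.

For $j\in[K]$ and $r\in[R]$, the cells $C_{j,r-1}$ and $C_{j,r}$ share two distinct points of the line $y=r$. So the $x$-coefficient of $f_{j,r}$ does not depend on $r$. The same is trivially true for $j\in\{0,K+1\}$. Consequently $z_{j,r}=z_j$ does not depend on $r$, and $z_0=1$ by (R2).

Summing over $j$, we get $f_{C_{\mathrm{right}}}-f_{C_{\mathrm{left}}}=\sum_{j=0}^K z_j\,\ell_{j,r}$ for every $r$. Subtracting these identities for $r$ and $r-1$ and using~\eqref{eq:bend} yields $\sum_{j=0}^K z_j\,a_j(r)=0$, that is,
\[
\sum_{j\in[K]\,:\,r\in S_j}z_j=1\qquad\text{for every } r\in[R].
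\]
The $z_j$ are non-negative integers, so the sets $S_j$ with $z_j>0$ form an exact cover.
\end{proof}

With three item types, bundles correspond to integral affine functions, and an agent who does not envy holds a function that is maximal at her own point. A roof asks for more: a single function must be maximal at \emph{all} points of a cell. Our main theorem obtains this from the supply.

\begin{theorem}\label{thm:hard}
Fix $\varepsilon\in(0,1)$ and a sign matrix $J$ for three item types. \EFD{} is \NP-complete on instances with sign matrix $J$, even if
\begin{enumerate}
\item[(i)] all values are bounded by a polynomial in $m$, and $n\le m$;
\item[(ii)] all agents rank the three types in the same strict order, and the largest absolute value in the instance is at most $1+\varepsilon$ times the smallest one; and
\item[(iii)] every envy-free partial allocation that is not complete leaves at least $m^{1-\varepsilon}$ items unallocated.
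\end{enumerate}
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. For hardness, take an instance of \XC{} and let $\cells$ and $H$ be as in Proposition~\ref{prop:roof}.

\step{Construction.}
Every agent will play a \emph{role}. There is one role $i=(p,C)$ for each cell $C\in\cells$ and each $p\in C$, and its \emph{location} is $p_i=p$. There is one further role $*$ with location $p_*=(0,H+2)$. Let $I$ be the set of roles and let $\kappa=|I|=O(KR)$. For each cell $C$, we pick one of the roles $(p,C)$ and call it the \emph{head} $h(C)$ of $C$. We use the numbers
\begin{align*}
T&=H+\lceil(3H+5)/\varepsilon\rceil, & \nu&=T+2H+4, & A&=(T+5)(H+1),\\
G&=4\nu A, & B&=4\kappa GA, & D&=8\kappa^3\nu B.
\end{align*}

\emph{Vectors as functions.} For a point $p=(x,y)$ let
\[
v(p)=(T+x,\ T+x+1,\ T+x+y+2).
\]
If $p$ is a location, the entries of $v(p)$ are strictly increasing and lie in $[T-H,\nu]$. For $b\in\Z^3$ let
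\[
F_b(p)=v(p)\cdot b=(b_1+b_2+b_3)\,x+b_3\,y+\bigl(T(b_1+b_2+b_3)+b_2+2b_3\bigr).
\]
The map $b\mapsto F_b$ is a linear bijection from $\Z^3$ to the integral affine functions. Indeed, the preimage of $\alpha x+\beta y+\gamma$ is given by $b_3=\beta$, $b_2=\gamma-T\alpha-2\beta$ and $b_1=\alpha-b_2-b_3$. If $|\alpha|,|\beta|,|\gamma|\le H+1$, then $\|b\|_\infty\le A$. The preimage of the function $x$ is $c=(T+1,-T,0)$.

\emph{Agents and items.} For a family $\mathbf b=(b^i)_{i\in I}$ of vectors in $\Z^3$, we define five vectors:
\begin{align*}
\Phi_0(\mathbf b)&=b^{h(C^+)}-b^{h(C^-)},\\
\Phi_t(\mathbf b)&=\sum_{(p,C)\in I}v(p)_t\,\bigl(b^{(p,C)}-b^{h(C)}\bigr)\qquad\text{for }t\in\{1,2,3\},\\
\Phi_4(\mathbf b)&=\sum_{i\in I}b^i .
\end{align*}
Each has the form $\Phi_t(\mathbf b)=\sum_{i\in I}\lambda_{i,t}\,b^i$ with integer scalars $\lambda_{i,t}$. Here $\lambda_{i,4}=1$, and $|\lambda_{i,t}|\le\kappa\nu$ for $t\le3$. Let $s_0=D^4\kappa B\,\one+Jc$. Since $\|c\|_\infty\le B$, the entries of $s_0$ are positive and at most $2D^4\kappa B$. Let $m_0$ be their sum and let $E=m_0^{\lceil1/\varepsilon\rceil}$. The supply is $s=Es_0$, so $m=Em_0$. The number of agents playing role $i$ is
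\[
\mu_i=E\sum_{t=0}^4\lambda_{i,t}\,D^t .
\]
The terms with $t\le3$ add up to at most $4\kappa\nu D^3\le D^4/2$ in absolute value. Therefore
\begin{equation}\label{eq:mult}
\tfrac12ED^4\le\mu_i\le\tfrac32ED^4
\qquad\text{and}\qquad
\sum_{i\in I}\mu_i\,b^i=E\sum_{t=0}^4D^t\,\Phi_t(\mathbf b).
\end{equation}

\emph{Valuations.} Let $g_i=\sum_{q\in C}v(q)$ if $i=(p,C)$, and let $g_*=0$. Let $w=(1,\,m+1,\,(m+1)^2)$ and $L=\kappa\nu(m+1)^3$. Every agent playing role $i$ has the valuation
\[
V_i=J\bigl(L^2\,v(p_i)+L\,g_i+w\bigr).
\]
For fixed $\varepsilon$, all these numbers are bounded by a polynomial in $K+R$. So the instance can be written down, agent by agent and item by item, in polynomial time.

\begin{claim}\label{cl:lex}
Let $b\ne b'$ be bundles and let $d=J(b-b')$. Then $w\cdot d\ne0$, and $V_i\cdot(b-b')$ has the sign of the first non-zero number among $v(p_i)\cdot d$, $g_i\cdot d$ and $w\cdot d$. In particular, in every envy-free partial allocation, agents playing the same role receive the same bundle.
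\end{claim}
\begin{claimproof}
We have $0<\|d\|_1\le m$. If $w\cdot d=0$, then the first non-zero entry of $d$ is divisible by $m+1$, which is impossible. Both $|g_i\cdot d|$ and $|w\cdot d|$ are integers smaller than $L$, which gives the statement about the sign. Two agents with the same valuation who do not envy each other value their two bundles equally, so these bundles coincide.
\end{claimproof}

\step{Left to Right Implication.}
Suppose that there is an exact cover, and let $(f_C)$ be a roof with coefficients bounded by $H$. For each role $(p,C)$, let $u^{(p,C)}$ be the preimage of $f_C$. Then $\|u^{(p,C)}\|_\infty\le A$.

The sum of these vectors depends on the exact cover, and we use the role $*$ to correct it. Choose $\rho\in\{0,\ldots,\kappa-1\}^3$ with $\rho+\sum_{i\ne*}u^i\in\kappa\Z^3$. Let $\psi$ be the preimage of the function $y-H-1$, and set $u^*=\rho+\kappa G\psi$. The function $F_\psi$ equals $1$ at $p_*$ and is at most $-1$ at every other location. At every location $p$ and for every cell $C$,
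\[
|F_\rho(p)|+|f_C(p)|\le3\nu(\kappa+A)<\kappa G .
\]
It follows that, for every cell $C$,
\begin{equation}\label{eq:star}
F_{u^*}(p_*)>f_C(p_*)\qquad\text{and}\qquad F_{u^*}(p_i)<f_C(p_i)\quad\text{for all }i\ne*.
\end{equation}
We also have $\|u^*\|_\infty\le\kappa+\kappa GA\le B/2$. By the choice of $\rho$, the mean $\bar u=\frac1\kappa\sum_{i\in I}u^i$ is an integer vector, and $\|\bar u\|_\infty\le B/2$. We give every agent playing role $i$ the non-negative integer vector
\[
b^i=J(u^i-\bar u)+B\,\one .
\]
By (R2), $\Phi_0(\mathbf b)=Jc$. All roles of a cell get the same vector, so $\Phi_1(\mathbf b)=\Phi_2(\mathbf b)=\Phi_3(\mathbf b)=0$. Finally, $\Phi_4(\mathbf b)=\kappa B\,\one$. By~\eqref{eq:mult}, the vectors of all agents add up to $s$, so they form an allocation.

Consider roles $i$ and $j$ with $b^i\ne b^j$, and let $d=J(b^i-b^j)=u^i-u^j$. If one of the two roles is $*$, then $v(p_i)\cdot d>0$ by~\eqref{eq:star}. Otherwise $i=(p,C)$ and $j=(p',C')$ with $f_C\ne f_{C'}$. By (R1), the function $f_C-f_{C'}$ is non-negative on $C$, and it does not vanish on all of $C$ because $C$ is a cell. Hence
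\[
v(p_i)\cdot d=f_C(p)-f_{C'}(p)\ge0
\qquad\text{and}\qquad
g_i\cdot d=\sum_{q\in C}\bigl(f_C(q)-f_{C'}(q)\bigr)>0 .
\]
In both cases Claim~\ref{cl:lex} gives $V_i\cdot b^i>V_i\cdot b^j$. The allocation is envy-free.

\step{Right to Left Implication.}
Suppose that there is an envy-free allocation. By Claim~\ref{cl:lex}, all agents playing role $i$ hold the same bundle $b^i$. Let $u^i=Jb^i$ and $\mathbf u=(u^i)_{i\in I}$. Every role is played by some agent, so Claim~\ref{cl:lex} also gives
\begin{equation}\label{eq:primary}
v(p_i)\cdot(u^i-u^j)\ge0\qquad\text{for all }i,j\in I.
\end{equation}

\begin{claim}\label{cl:digits}
We have $\Phi_0(\mathbf u)=c$ and $\Phi_1(\mathbf u)=\Phi_2(\mathbf u)=\Phi_3(\mathbf u)=0$.
\end{claim}
\begin{claimproof}
From $0\le\mu_ib^i\le s$ and~\eqref{eq:mult} we get $\|b^i\|_\infty\le4\kappa B$. Hence, for $t\le3$,
\[
\|\Phi_t(\mathbf b)\|_\infty\le\kappa\cdot\kappa\nu\cdot4\kappa B=D/2 .
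\]
Let $\Delta_0=\Phi_0(\mathbf b)-Jc$, let $\Delta_t=\Phi_t(\mathbf b)$ for $t\in\{1,2,3\}$, and let $\Delta_4=\Phi_4(\mathbf b)-\kappa B\,\one$. Then $\|\Delta_t\|_\infty<D$ for $t\le3$. All items are allocated, so~\eqref{eq:mult} gives $\sum_{t=0}^4D^t\Delta_t=0$. Thus $\Delta_0\in D\Z^3$, and so $\Delta_0=0$. Dividing by $D$ and repeating the argument gives $\Delta_1=\Delta_2=\Delta_3=0$. The claim follows because $\Phi_t(\mathbf u)=J\,\Phi_t(\mathbf b)$.
\end{claimproof}

Now add up the first entry of $\Phi_1(\mathbf u)$, the second entry of $\Phi_2(\mathbf u)$ and the third entry of $\Phi_3(\mathbf u)$. By Claim~\ref{cl:digits},
\[
\sum_{(p,C)\in I}v(p)\cdot\bigl(u^{(p,C)}-u^{h(C)}\bigr)=0 .
\]
Every term is non-negative by~\eqref{eq:primary}, so every term is zero. Define $f_C=F_{u^{h(C)}}$. For all cells $C,C'$ and all $p\in C$, we obtain
\[
f_C(p)=v(p)\cdot u^{(p,C)}\ge v(p)\cdot u^{h(C')}=f_{C'}(p),
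\]
where the inequality is again~\eqref{eq:primary}. This is (R1), and $\Phi_0(\mathbf u)=c$ is (R2). So $(f_C)$ is a roof, and by Proposition~\ref{prop:roof} there is an exact cover.

\step{Additional Properties.}
The entries of $Lg_i+w$ are positive, increasing and smaller than $L^2$. So the absolute values of the entries of each $V_i$ are strictly increasing and lie between $L^2(T-H)$ and $L^2(\nu+1)$. The signs are common to all agents, and
\[
\frac{\nu+1}{T-H}=1+\frac{3H+5}{T-H}\le1+\varepsilon .
\]
This proves (ii). Property (i) follows from $\kappa\nu\le m$ and $n\le\frac32\kappa ED^4\le m$.

For (iii), take an envy-free partial allocation. By Claim~\ref{cl:lex}, the allocated items add up to a vector of the form $\sum_i\mu_ib^i$. Both this vector and $s$ lie in $E\Z^3$. So if some item is unallocated, at least $E$ items are. Finally, $m_0\le E^\varepsilon$ gives $m^{1-\varepsilon}\le E^{1-\varepsilon}m_0\le E$.
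\end{proof}

With a single type, an envy-free allocation exists exactly when $n$ divides $m$. Proposition~\ref{prop:two} and Theorem~\ref{thm:hard} therefore give a dichotomy.

\begin{corollary}
For goods as well as for chores, \EFD{} with at most $\tau$ item types is solvable in polynomial time if $\tau\le2$ and strongly \NP-complete if $\tau\ge3$. In particular, it is para-\NP-hard when parameterized by the number of item types.
\end{corollary}

\section{Few Distinct Valuations}

The instances of Theorem~\ref{thm:hard} have a large number of agents, but most of them are copies of one another. This suggests measuring an instance by the number $k$ of distinct valuations. Our reduction has $k\le\kappa=O((K+R)^2)$, which gives the following lower bound.

\begin{corollary}\label{cor:eth}
Unless ETH fails, \EFD{} with three item types and polynomially bounded values cannot be solved in time $2^{o(\sqrt k)}\cdot(nm)^{O(1)}$.
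\end{corollary}

We now show that the square root is attained. We use the theorem of \citet{Miller86}: every plane triangulation with $N$ vertices has a simple cycle of length at most $\sqrt{8N}$ with at most $2N/3$ vertices strictly on each side. The running time below counts arithmetic operations on numbers of polynomial length.

\begin{theorem}\label{thm:alg}
\EFD{} with three item types and $k$ distinct valuations can be solved in time $(nm)^{O(\sqrt k)}$.
\end{theorem}

\begin{proof}
Scale each valuation to the form $(p,\sigma)$, where $p\in\mathbb{Q}^2$ and $\sigma\in\{1,-1\}$ is the sign of the third type. The agents with the same point $p$ form a \emph{class}, which we identify with $p$. There are at most $k$ classes. In this proof, $F_b$ denotes the affine function $q\mapsto(q,\sigma)\cdot b$.

If an envy-free allocation exists, take one that minimizes $\sum_i\|\pi_i\|_2^2$. Suppose that two agents of one class hold different bundles that are congruent modulo $2$, and give both of them the average of the two bundles. Their values do not change, and nobody envies the average. But the sum of squares decreases, a contradiction. Hence each class uses at most $2^3=8$ different bundles.

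An \emph{option} for a class $p$ is a multiset of bundles, one for each agent of the class, that has at most eight different members, all with the same value $F_b(p)$. This value is the \emph{height} of the option. Each class has $(nm)^{O(1)}$ options. Options for two classes $p$ and $q$, with heights $U(p)$ and $U(q)$, are \emph{compatible} if $F_b(q)\le U(q)$ for every bundle $b$ of the first and $F_b(p)\le U(p)$ for every bundle $b$ of the second.

We solve the following more general problem. We are given a set $Q$ of classes and a list of options for each. A \emph{selection} picks pairwise compatible options from the lists, one per class, and its \emph{total} is the sum of all its bundles. The task is to compute all vectors $b\le s$ that are totals of selections. The instance has an envy-free allocation if and only if $s$ is such a total when $Q$ contains all classes and the lists contain all options.

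\step{Algorithm.}
If $|Q|<8$, we try all possibilities. Otherwise, call an affine function a \emph{candidate} if it equals $F_b$ for a bundle $b$, or if it interpolates the heights of options at three non-collinear classes. There are $(nm)^{O(1)}$ candidates. We branch over all choices of
\begin{itemize}
\item a set $Z\subseteq Q$ with $|Z|\le3\sqrt{|Q|}$, and pairwise compatible options from the lists of its classes;
\item at most $|Z|$ \emph{walls}, where a wall is a closed segment, possibly a single point, that has its ends in $Z$ and contains no point of $Q\setminus Z$; and
\item for each wall, a candidate that agrees with the chosen heights at the ends of the wall.
\end{itemize}
Join two points of $Q\setminus Z$ by an edge if the segment between them meets no wall. We discard the branch if this graph has a component with more than $\frac34|Q|$ points. Otherwise, from the list of each $p\in Q\setminus Z$ we delete every option that is incompatible with an option chosen for $Z$, or whose height is smaller than $\varphi(p)$ for some chosen candidate $\varphi$. We then solve each component recursively. We report all sums, not exceeding $s$, of the total of $Z$ and one total from each component. These sums can be computed one component at a time in polynomial time.

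A call has $(nm)^{O(\sqrt{|Q|})}$ branches, and each branch makes at most $|Q|$ calls on sets of size at most $\frac34|Q|$. The exponents form a geometric series, so the running time is $(nm)^{O(\sqrt k)}$.

\step{Soundness.}
It suffices to show that any two surviving options of classes $p$ and $q$ in different components are compatible. Let $U(p)$ and $U(q)$ be their heights, and let $b$ be a bundle of the option of $p$. The segment $pq$ meets some wall in a point $o\ne p$. Let $\varphi$ be the candidate of this wall, and consider the affine function $\delta=F_b-\varphi$.

We have $\delta(p)=U(p)-\varphi(p)\ge0$. By compatibility with the options of $Z$, the function $\delta$ is non-positive at the ends of the wall, so $\delta(o)\le0$. Since $q=o+t(o-p)$ for some $t\ge0$, we get $\delta(q)=(1+t)\delta(o)-t\delta(p)\le0$. Therefore $F_b(q)\le\varphi(q)\le U(q)$. The other direction is symmetric.

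\step{Completeness.}
Fix a selection with heights $U\colon Q\to\mathbb{Q}$. We need a branch that is not discarded and in which the selected options survive. It suffices to find $Z$ and walls that leave only small components, such that each wall has a candidate that equals $U$ at its ends and is at most $U$ on $Q$.

If $Q$ lies on a line, let $Z$ consist of a median point. This point is the only wall, and its candidate is $F_b$ for any bundle $b$ of its option.

Otherwise, observe that $U$ is the restriction to $Q$ of a convex function, namely the maximum of $F_b$ over all selected bundles. So all the points $(p,U(p))$ lie on their lower convex hull. The facets of this lower hull project to a subdivision of $\operatorname{conv}(Q)$ into convex polygons. Refine it to a triangulation with vertex set exactly $Q$. For each triangle, the affine function that interpolates $U$ at its corners describes the plane of a lower facet. It is therefore a candidate that is at most $U$ on $Q$.

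Add a new vertex in the outer face and join it, outside $\operatorname{conv}(Q)$, to all vertices on the boundary. Apply Miller's theorem to the resulting plane triangulation. Since $|Q|\ge8$, the cycle has length at most $\sqrt{8(|Q|+1)}\le3\sqrt{|Q|}$, and it has at most $\frac23(|Q|+1)\le\frac34|Q|$ vertices on each side. Let $Z$ be the set of its vertices in $Q$. The walls are its edges that avoid the new vertex, each with the candidate of an incident triangle. Every point of the cycle in $\operatorname{conv}(Q)$ lies on a wall. A segment between two points of $Q\setminus Z$ on different sides of the cycle stays in $\operatorname{conv}(Q)$, so it meets a wall. Hence each component lies on one side of the cycle, and the branch is not discarded.
\end{proof}

\section{Conclusions}

We have shown that three item types are enough to make envy-freeness intractable in the standard additive model, while two are not. Hence the number of agents cannot be dropped from the parameter in the fixed-parameter algorithm of \citet{DEKS24}, even when there are no externalities. One difference between the two models remains. Their hardness result for EFX uses three types and only six different values. In our setting, three types and a constant number of values allow only a constant number of valuations, and then Theorem~\ref{thm:alg} gives a polynomial-time algorithm.

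Two algorithmic questions are left open. First, is the three-type problem fixed-parameter tractable in the number $k$ of distinct valuations? Corollary~\ref{cor:eth} does not exclude this. Second, our reduction needs large groups of identical agents. It would be interesting to know whether the problem stays hard when no two valuations are close to each other, and what the best running time is as a function of $n$.

Finally, our method does not apply to EFX, under which identical agents need not hold identical bundles. For three types of chores an EFX allocation may fail to exist~\citep{HT26}, and the complexity of recognizing such instances is a natural next target. For three types of goods, existence itself is open~\citep{DDIS26}.

\end{document}
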